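\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Dual}{\mathsf{Dual}}
\DeclareMathOperator{\Conf}{\mathsf{Conf}}
\DeclareMathOperator{\obj}{\mathsf{obj}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\def\RR{\mathbb R}\def\DD{\mathbb D}\def\FF{\mathbb F}\def\ZZ{\mathbb Z}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cI{\mathcal I}
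\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\sL{\mathsf L}\def\sN{\mathsf N}\def\sP{\mathsf P}\def\sT{\mathsf T}
\def\sU{\mathsf U}\def\sV{\mathsf V}\def\sX{\mathsf X}
\def\fB{\mathfrak B}\def\bDelta{\mathbf\Delta}

\begin{document}

\title{The Tangle Hypothesis in Dimension 1: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the 1-dimensional Tangle Hypothesis, a theorem of Ayala and Francis: framed tangles in $\RR^{n-1}\times\DD^1$ form the free rigid $\cE_{n-1}$-monoidal $(\infty,1)$-category on one object. The proof treats all $n\geq2$ at once and uses no h-principle. It presents the tangle category by one copy of the walking adjunction for each framed horizontal direction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quantum invariants of links are computed by slicing. One cuts a diagram into thin strips, reads each strip as a morphism built from a dualizable object of a braided monoidal category, and composes. This is the construction of Reshetikhin and Turaev~\cite{RT}. The coherence theorems of Freyd--Yetter~\cite{FY} and Shum~\cite{Shum} explain why it works: tangles form a free category with duals. Baez and Dolan~\cite{BD} proposed that this freeness persists in every dimension and codimension. In the homotopical formulation of Hopkins and Lurie~\cite[\S4.4]{Lurie}, moduli spaces of tangles take the place of sets of isotopy classes.

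\medskip

For curves in infinite codimension the assertion is the 1-dimensional Cobordism Hypothesis. A proof is outlined in~\cite{Lurie} and carried out by Harpaz~\cite{Harpaz1}, and Barkan and Steinebrunner have announced another (see~\cite{Ramzi}). In finite codimension, where spaces of knots appear, the assertion is the following theorem of Ayala and Francis~\cite{AF}. Theirs is the only earlier proof we know of, and our aim is to give a simpler one.

\begin{theorem}[Tangle Hypothesis]\label{t.main}
Let $n\geq2$. For every rigid $\cE_{n-1}$-monoidal $(\infty,1)$-category $\cR$, the map
\[
\ev_\ast\colon\Map_{\cE_{n-1}}\bigl(\Bord_1^{\fr}(\RR^{n-1}),\cR\bigr)\longrightarrow\obj(\cR)~,\qquad Z\longmapsto Z(\ast)~,
\]
is an equivalence. The univalent-completion of $\Bord_1^{\fr}(\RR^{n-1})$ is rigid, and is therefore the free rigid $\cE_{n-1}$-monoidal $(\infty,1)$-category on one object.
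\end{theorem}

We deduce this from a presentation that is valid for all targets. Put $k=n-1$ and $\Bord=\Bord_1^{\fr}(\RR^k)$. Let $e\in S^k$ be the north pole. Let $E$ be the space of paths in $S^k$ that end at $e$, and let $\xi\colon E\to S^k$ take a path to its initial point. Set
\[
E_\pm:=\xi^{-1}\bigl(S^k\smallsetminus\{\mp e\}\bigr)~,\qquad H:=\xi^{-1}(S^{k-1})~,
\]
where $S^{k-1}$ is the equator. Each $v\in S^{k-1}$ turns an $\cE_k$-monoidal category $\cR$ into a monoidal category $v^\ast\cR$, by multiplying in the direction $v$. Write $\Dual(v^\ast\cR)$ for its space of coherent dual pairs (Definition~\ref{d.N}).

\begin{theorem}\label{t.pres}
For every $\cE_k$-monoidal $(\infty,1)$-category $\cR$ there is a pullback square
\[
\xymatrix{
\Map_{\cE_k}(\Bord,\cR)\ar[r]\ar[d]&\displaystyle\lim_{h\in H}\Dual\bigl(\xi(h)^\ast\cR\bigr)\ar[d]\\
\Map\bigl(E_+\amalg E_-,\obj(\cR)\bigr)\ar[r]&\Map\bigl(H\amalg H,\obj(\cR)\bigr)~.
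}
\]
The left map evaluates on single framed points, the bottom map is restriction, and the right map records the two objects of a dual pair.
\end{theorem}

When $\cR$ is rigid, either object of a dual pair determines the pair. The square then describes the sections of a local system on $E$ with fiber $\obj(\cR)$. Theorem~\ref{t.main} follows because $E$ is contractible.

\subsection*{Outline of the proof}
Call a tangle \emph{simple} if its components are separated from one another, and each is an arc that moves monotonically, either in the vertical direction or in some horizontal direction. There are three steps.
\begin{enumerate}
\item Planar arcs that move from left to right are the generating simplices in Riehl and Verity's model of the walking adjunction (Lemma~\ref{l.planar}).
\item Simple tangles are obtained from vertical strands by freely attaching such arcs, one copy for each point of $H$ (Proposition~\ref{p.pushout}).
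\item Thin slices of a generic tangle are simple, so a functor on all tangles is the same as one on simple tangles (Proposition~\ref{p.cut}). Allowing a cut at one more height amounts to filling inner horns.
\end{enumerate}

\begin{remark}
Two ideas here come from~\cite{AF}: the walking adjunction is the algebraic input, and a thin slice of a tangle is a product of planar pieces. The proof in~\cite{AF} settles $n=2$ by a separate argument and then inducts on $n$ along a fixed projection. It develops a formula for Segal completion, a localization theorem for twisted arrow categories, a model for operadic induction, and a relative h-principle. We need none of these. Admitting all horizontal directions at once removes the induction and the h-principle. Since the Riehl--Verity model is free in each simplicial degree, the only $\cE_k$-algebras we have to compute are free ones.

Step (3) is a small simplices theorem. Related cutting arguments appear in the work of Grady--Pavlov~\cite{GP} and Barkan--Steinebrunner~\cite{BS}. Lemma~\ref{l.units} is a variant of the quasi-unitality theorems of Harpaz~\cite{Harpaz2} and Haugseng~\cite{Haugseng}. The description of functors as sections of a local system follows the pattern of Lurie's treatment of tangential structures~\cite[\S2.4]{Lurie}.

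Apart from transversality and general higher category theory, the one result we quote is the theorem of Riehl and Verity (Theorem~\ref{t.RV}), which is also an input to~\cite{AF}. From~\cite{AF} we take only the description of the category $\Bord$; see Remark~\ref{r.model}.
\end{remark}

\subsection*{Linear overview of the paper}

{\bf Section 1} sets up the spaces of framed tangles.

{\bf Section 2} shows that degeneracy maps can be ignored.

{\bf Section 3} compares planar tangles with the walking adjunction.

{\bf Section 4} presents simple tangles as a pushout.

{\bf Section 5} cuts all tangles into simple ones.

{\bf Section 6} proves the two theorems.

\subsection*{Notation}
\begin{itemize}
\item $D\subset\RR^k$ is the open unit ball. A vector in $\RR^k\times\RR$ is written $u=(u',u'')$; it is horizontal if $u''=0$. Thus $e=(0,1)$.
\item $\cE_k$ is the operad of little disks, whose operations are tuples of embeddings $D\to D$ of the form $x\mapsto rx+c$, $r>0$, with disjoint images. The free $\cE_k$-algebra on $S$ is $\FF_k(S)=\coprod_m(\cE_k(m)\times S^m)_{h\Sigma_m}$. Spaces of $\cE_k$-algebra maps are written $\Map_{\cE_k}$.
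\item A flagged $(\infty,1)$-category is a Segal space, and an $(\infty,1)$-category is a complete Segal space. Both form full subcategories of simplicial spaces. Univalent-completion is the left adjoint from the first to the second. It preserves finite products, and its unit is essentially surjective~\cite{Rezk}.
\item For $v\in S^{k-1}$, the operad map $\iota_v\colon\cE_1\to\cE_k$ sends $x\mapsto rx+c$ to $x\mapsto rx+cv$. Restriction along it is $v^\ast$.
\item $\cR$ is \bit{rigid} if, for every $v$, each object of $v^\ast\cR$ has a right dual. Since $(-v)^\ast\cR$ is the reverse of $v^\ast\cR$, each object then has a left dual too.
\item Topological spaces stand for their weak homotopy types, and limits and colimits are homotopical. We use that a union of two open subsets is a pushout, and that an increasing union of open subsets is a colimit.
\end{itemize}

\section{Spaces of framed tangles}

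In this section we fix a model for the spaces of simplices of $\Bord$, in which little disks act without altering framings.

Let $\cI$ be the poset of nonempty finite subsets $\sigma\subset\RR$, and let $q\colon\cI\to\bDelta$ be the functor that retains only the linear order. We call the elements of $\sigma$ \bit{levels}, and write $[\sigma]$ for the interval $[\min\sigma,\max\sigma]$.

\begin{definition}
Let $\sigma\in\cI$ have at least two elements. A \bit{tangle over $\sigma$} is a compact oriented smooth 1-manifold $W\subset D\times[\sigma]$ that is transverse to $D\times\sigma$ and has $\partial W=W\cap(D\times\partial[\sigma])$. Its unit tangent vector is $\tau\colon W\to S^k$, and its \bit{height function} is the projection to $[\sigma]$. A tangle over $\{t\}$ is a finite subset $W\subset D\times\{t\}$ with a non-horizontal unit vector $\tau(w)$ at each point.
\end{definition}

Tangles are topologized as smooth embeddings modulo reparametrization. As usual, a family of tangles over a disk can be parametrized by a family of embeddings of one manifold.

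A nullhomotopy of the Gauss map of a curve to $\RR\mathbb P^k$ is the same as an orientation together with a map $\psi\colon W\to E$ such that $\xi\psi=\tau$. We call such a $\psi$ a \bit{strict framing}. It is convenient to relax this equation to an open condition.

\begin{definition}
For $\tau\in S^k$, let
\[
O_\tau:=\bigl\{u\in S^k~\big|~\langle u',\tau'\rangle>0\ \text{ or }\ u''\tau''>0\bigr\}~.
\]
A \bit{framing} of a tangle $W$ is a continuous map $\psi\colon W\to E$ with $\xi\psi(w)\in O_{\tau(w)}$ for all $w\in W$. The space of framed tangles over $\sigma$ is $\sT(\sigma)$.
\end{definition}

\begin{lemma}\label{l.fr}
Each $O_\tau$ is contractible. Over the space of tangles, the inclusion of strictly framed tangles into framed tangles is a fiberwise homotopy equivalence. Consequently:
\begin{enumerate}
\item over any space of tangles, the fibers of the map that forgets the framing are its homotopy fibers;
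\item if $W$ is an arc or a point and $w\in W$, then evaluation at $w$ is an equivalence from the space of framings of $W$ to $\xi^{-1}(O_{\tau(w)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau\in O_\tau$ and $-\tau\notin O_\tau$. Whichever of the two inequalities holds for $u\in O_\tau$ continues to hold on the segment from $u$ to $\tau$. So $O_\tau$ contains the short geodesic from $\tau$ to each of its points, and is contractible.

Framings are lifts of $\tau$ to $\widetilde E=\{(\tau,\gamma)\in S^k\times E\mid\xi(\gamma)\in O_\tau\}$, and strict framings are lifts to the subspace $E\subset\widetilde E$ where $\tau=\xi(\gamma)$. Prepending to $\gamma$ the geodesic from $\tau$ to $\xi(\gamma)$ is a homotopy inverse to this inclusion over $S^k$. Statements (1) and (2) now follow from their strict versions, which hold because $\xi$ is a fibration.
\end{proof}

For $\rho\subset\sigma$, intersection with $D\times[\rho]$ defines a restriction map $\sT(\sigma)\to\sT(\rho)$. If $[\rho]=[\sigma]$, it is the inclusion of an open subspace. The set $O_\tau$ is unchanged when $\tau'$ is multiplied by a positive scalar. So little disks act on framed tangles by moving them horizontally, keeping $\psi$, and taking the union. This makes $\sT$ an $\cE_k$-algebra in presheaves on $\cI$.

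\begin{remark}
With strict framings, a disk of radius $r$ must also act on $\psi$, through the self-map $u\mapsto r\cdot u$ of $S^k$ that rescales $u'$ by $r$ and renormalizes. The resulting algebra is equivalent to $\sT$. To see this, consider triples $(W,\psi,\lambda)$ with $\lambda\colon W\to\RR_{>0}$ continuous and $\xi\psi=\lambda\cdot\tau$. Let the disk move $W$, keep $\psi$, and divide $\lambda$ by $r$. Sending a triple to $(W,\psi)$, or to $(W,\lambda^{-1}\cdot\psi)$, gives a map of algebras to each of the two models. The second map has convex fibers, and the first is then an equivalence by Lemma~\ref{l.fr}.
\end{remark}

The $\cE_k$-monoidal flagged $(\infty,1)$-category $\Bord$ has as $p$-simplices the framed tangles over $\{0,\dots,p\}$. Its faces are restrictions, its identities are product tangles, and its monoidal structure is juxtaposition. Here a \bit{product tangle} is a union of straight vertical strands, with $\psi$ constant on each. We use exactly the following two features of $\Bord$.
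\begin{itemize}
\item[(B1)] There is an equivalence $q^\ast\Bord\simeq\sT$ of $\cE_k$-algebras in presheaves on $\cI$.
\item[(B2)] For $s<t$, the components of $\sT(\{s,t\})$ that contain a degenerate edge are those that contain a product tangle.
\end{itemize}
The object $\ast$ is a single point with $\tau=e$, framed by the constant path.

\begin{remark}\label{r.model}
In~\cite[\S2.3]{AF}, the category $\Bord$ is introduced by a corepresentable functor on stratified spaces and then identified with these moduli spaces of tangles. We take the description by tangles as the definition and do not repeat that comparison of models. Our proof applies to any model that satisfies (B1) and (B2).
\end{remark}

\section{Recovering identities}

In this section we show that maps to an $(\infty,1)$-category can be computed after restriction along $q$.

\begin{definition}
Let $Y$ be a simplicial space and $\cC$ an $(\infty,1)$-category. A map $q^\ast Y\to q^\ast\cC$ is \bit{unital} if, for all $s<t$, its component at $\{s,t\}$ sends degenerate edges of $Y$ to isomorphisms.
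\end{definition}

\begin{lemma}\label{l.units}
Let $j\geq1$. Let $Y$ be an $\cE_j$-algebra in simplicial spaces, and $\cC$ an $\cE_j$-monoidal $(\infty,1)$-category. Then
\[
\Map_{\cE_j}(Y,\cC)\longrightarrow\Map_{\cE_j}(q^\ast Y,q^\ast\cC)
\]
is an equivalence onto the subspace of unital maps.
\end{lemma}

\begin{proof}
We first prove this without algebra structures. Both $\Map(Y,\cC)$ and the space of unital maps carry colimits in $Y$ to limits, since each vertex of a colimit comes from one of its terms. So we may take $Y=\Delta^p$.

Order the set $Q=\RR\times\{0,\dots,p\}$ by declaring $(s,i)<(t,l)$ if $s<t$ and $i\leq l$. The category of elements of $q^\ast\Delta^p$ is the poset of nonempty finite chains in $Q$, and the nerve of $Q$ is the colimit of these chains. Hence
\[
\Map(q^\ast\Delta^p,q^\ast\cC)\simeq\Map(Q,\cC)~.
\]
The map in question becomes restriction along the projection $\pi\colon Q\to[p]$. A functor $F\colon Q\to\cC$ is unital when it inverts the morphisms in each fiber $\RR\times\{l\}$. This fiber is weakly contractible, and it is cofinal in $\pi^{-1}\{0,\dots,l\}$. So for unital $F$ the left Kan extension $\pi_!F$ exists, and $F\to\pi^\ast\pi_!F$ is an equivalence. As $\pi^\ast$ is conservative, it identifies $\Fun([p],\cC)$ with the unital functors.

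Now restore the algebra structures. Every algebra is a geometric realization of free algebras, and realizations are computed on underlying presheaves. So we may take $Y=\FF_j(K)$, in which case $q^\ast Y=\FF_j(q^\ast K)$. Tensor products of isomorphisms are isomorphisms, so an algebra map out of $q^\ast Y$ is unital exactly when its restriction to $q^\ast K$ is. This is the case already treated.
\end{proof}

\section{Planar tangles and the walking adjunction}

In this section we identify a class of planar tangles with the free monoidal category on a dual pair.

\subsection{The walking adjunction}

A set of $p+1$ levels divides $\RR$ into $p+2$ regions. Call the two unbounded regions $-$ and $+$. A \bit{walk} is a finite sequence of moves between adjacent regions, each crossing one level upward or downward. Let $\Adj_p$ be the category whose objects are $-$ and $+$, and whose morphisms are the walks between them, composed by concatenation. These categories form a simplicial category $\Adj$: a face map erases one level and all its crossings, and a degeneracy map doubles them. Recording a walk by the regions in which it starts, turns around, and ends gives the strictly undulating squiggles of Riehl and Verity~\cite[\S3.1]{RV}.

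\begin{theorem}[{\cite[Corollary~3.3.5, Theorem~4.4.18]{RV}}]\label{t.RV}
The simplicial category $\Adj$ is the hom-wise nerve of the free 2-category on an adjunction~\cite{SS}. The two adjoints are the two one-step walks $\uparrow,\downarrow$ in $\Adj_0$. For any $(\infty,2)$-category $\cK$, evaluation at the left adjoint is an equivalence from $\Map(\Adj,\cK)$ to the space of those 1-morphisms of $\cK$ that are left adjoints. The dual statement holds for the right adjoint.
\end{theorem}

A model-independent proof has been given by Abell\'an~\cite{Abellan}.

An \bit{excursion} is a nonempty walk that starts and ends in $\{-,+\}$ and does not visit these regions in between. Every morphism of $\Adj_p$ factors uniquely into excursions. That is, $\Adj_p$ is the free category on its graph of excursions.

\begin{definition}\label{d.N}
Let $\sN$ be the simplicial monoid obtained from $\Adj$ by identifying its two objects. Thus $\sN_p$ is the free monoid on the set of excursions; a simplicial operator is applied to each excursion, and the result is factored into excursions again. For a monoidal $(\infty,1)$-category $\cM$, set
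\[
\Dual(\cM):=\Map_{\cE_1}(\sN,\cM)~.
\]
\end{definition}

The monoid $\sN_0$ is free on $\uparrow$ and $\downarrow$. We regard it as a constant simplicial submonoid of $\sN$.

\begin{cor}\label{c.dual}
The maps $\ev_\uparrow,\ev_\downarrow\colon\Dual(\cM)\to\obj(\cM)$ are monomorphisms. The image of one consists of the objects with a right dual, and the image of the other consists of the objects with a left dual.
\end{cor}

\begin{proof}
For an $\cE_1$-space $M$, let $M^\pm$ be the space-enriched category with object set $\{-,+\}$ and all four hom-spaces equal to $M$. Here we use enriched $\infty$-categories with a fixed set of objects, as in~\cite{GH}. The functor $M\mapsto M^\pm$ has a left adjoint. By comparing universal properties, this left adjoint sends the free category on a graph to the free $\cE_1$-space on its set of edges. It therefore sends $\Adj_p$ to $\sN_p$, naturally in $p$.

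It follows that $\Dual(\cM)$ is the space of enriched functors $\Adj\to\cM^\pm$ that fix the objects. If $\fB\cM$ is the delooping of $\cM$, this is the fiber of
\[
\Map(\Adj,\fB\cM)\longrightarrow\obj(\fB\cM)^2
\]
over the basepoint. The corresponding fiber of the space of 1-morphisms of $\fB\cM$ is $\obj(\cM)$, and adjoints in $\fB\cM$ are duals in $\cM$. Now apply Theorem~\ref{t.RV}.
\end{proof}

\subsection{Planar tangles}

\begin{definition}
Let $\sP(\sigma)$ be the space of unframed tangles in $(-1,1)\times[\sigma]$ on which the horizontal coordinate is injective and $\tau'>0$. Let $\sU(\sigma)\subset\sP(\sigma)$ consist of those with no horizontal tangent vector.
\end{definition}

Both $\sP$ and $\sU$ are $\cE_1$-algebras in presheaves on $\cI$. Each component of a point of $\sP(\sigma)$ is the graph of a function, and its successive crossings of the levels form an excursion. Reading the components from left to right gives a word in excursions. This word is locally constant, and it is compatible with juxtaposition and with restriction. We obtain a map of $\cE_1$-algebras $\sP\to q^\ast\sN$.

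\begin{lemma}\label{l.planar}
The map $\sP\to q^\ast\sN$ is an equivalence. It restricts to an equivalence $\sU\to q^\ast\sN_0$.
\end{lemma}

\begin{proof}
We show that the tangles spelling a given word form a contractible space. The horizontal positions $x_1<\dots<x_r$ of the crossings range over a convex set. Recording them is a fiber bundle, since they can be moved by diffeomorphisms of $(-1,1)$.

A point of the fiber is a smooth function on a fixed union of closed intervals. At each $x_i$ it has a prescribed value and a prescribed sign of derivative. Between consecutive crossings of one component, it takes values in a prescribed open interval. These conditions can be met, and they are convex. For $\sU$ one adds the convex condition that the derivative keep its sign on each component. If $\sigma$ is a singleton, a point of the fiber is just a slope of prescribed sign at each $x_i$.
\end{proof}

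\section{Simple tangles}

In this section we build the algebra of simple tangles out of $\sP$.

\begin{definition}
The \bit{shadow} of a tangle is its projection to $D$. A connected tangle is \bit{upright} if $\tau''$ never vanishes. It is \bit{$v$-lateral}, for $v\in S^{k-1}$, if $\langle\tau',v\rangle>0$ everywhere, and \bit{lateral} if this holds for some $v$. A tangle is \bit{split} if the shadows of its components have pairwise disjoint convex hulls. It is \bit{simple} if it is split and each component is upright or lateral. We write
\[
\sV(\sigma)~\subset~\sX(\sigma)~\subset~\sT(\sigma)~,
\]
where $\sX(\sigma)$ consists of the simple framed tangles and $\sV(\sigma)$ of those among them whose components are all upright. A subscript $c$, as in $\sX_c(\sigma)$, denotes the subspace of nonempty connected tangles.
\end{definition}

\begin{observation}\label{o.simple}
All of these conditions are open, and they are preserved by the action of little disks. An upright or lateral component is never a circle. An upright arc meets a slab $D\times[s,t]$ in a connected set. A $v$-lateral arc meets it in $v$-lateral pieces, whose shadows are separated by hyperplanes orthogonal to $v$. Hence restriction preserves simplicity, and $\sV\subset\sX\subset\sT$ are subalgebras. Over a singleton, all three agree.
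\end{observation}

\subsection{Reduction to connected tangles}

\begin{lemma}\label{l.free}
For each $\sigma$, the following maps are equivalences:
\begin{align*}
\FF_k\bigl(\sX_c(\sigma)\bigr)&\to\sX(\sigma)~,&\FF_k\bigl(\sV_c(\sigma)\bigr)&\to\sV(\sigma)~,\\
\FF_1\bigl(\sP_c(\sigma)\bigr)&\to\sP(\sigma)~,&\FF_1\bigl(\sU_c(\sigma)\bigr)&\to\sU(\sigma)~.
\end{align*}
\end{lemma}

\begin{proof}
The last two are equivalences by Lemma~\ref{l.planar}. For the first two, let $C$ be $\sX_c(\sigma)$ or $\sV_c(\sigma)$. Let $S_m\subset C^m$ consist of the tuples whose shadows have pairwise disjoint convex hulls. It is a principal $\Sigma_m$-covering of the space of tangles in question with $m$ components. So it suffices to show that the action map $\mu\colon\cE_k(m)\times C^m\to S_m$ is an equivalence.

For $W\in C$, let $z(W)\in D$ be the shadow of its initial point. Define
\[
\alpha\colon S_m\longrightarrow\Conf_m(D)\times C^m~,\qquad(W_i)\longmapsto\bigl((z(W_i)),(W_i)\bigr)~.
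\]
The maps $x\mapsto rx+c$, $r>0$, that keep a given $W$ inside $D$ form a convex set containing the identity. Therefore $\alpha\mu$ is homotopic to the product of the identity of $C^m$ with the map $\cE_k(m)\to\Conf_m(D)$ that records centers. In particular, $\alpha\mu$ is an equivalence.

It remains to find a homotopy inverse $\beta$ of $\alpha$. Choose $\epsilon\in(0,1)$, continuously in $(z_i)\in\Conf_m(D)$, so that the closed balls of radius $2\epsilon$ about the $z_i$ are disjoint and lie in $D$. Let $\beta\bigl((z_i),(W_i)\bigr)$ be obtained by moving each $W_i$ by
\[
x\longmapsto z_i+\epsilon\bigl(x-z(W_i)\bigr)~.
\]
Then $\alpha\beta$ is homotopic to the identity by the same convexity. The map $\beta\alpha$ shrinks each $W_i$ toward $z(W_i)$. Such shrinking keeps the shadow inside its original convex hull, so $\beta\alpha$ is homotopic to the identity within $S_m$.
\end{proof}

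\begin{lemma}\label{l.upright}
For $t\in\sigma$, consider the map $\sV_c(\sigma)\to E_+\amalg E_-$ that evaluates $\psi$ at the point of height $t$, in the summand given by the sign of $\tau''$. This map is an equivalence. All restriction maps of the presheaf $\sV$ are equivalences.
\end{lemma}

\begin{proof}
If $\pm\tau''>0$ then $\mp e\notin O_\tau$, so the map is defined. Unframed upright arcs with a given sign of $\tau''$ are graphs over $[\sigma]$, and form a contractible space. The same conclusion holds over a singleton. By Lemma~\ref{l.fr}, we may therefore restrict attention to the framings of one vertical strand, and evaluation identifies these with $\xi^{-1}(O_{\pm e})$. The inclusion $\xi^{-1}(O_{\pm e})\subset E_\pm$ is an equivalence, since both are preimages of contractible sets under a fibration.

The spaces $\sV_c(\sigma)$ form a subpresheaf of $\sV$, whose restriction maps commute with these evaluations. The last statement thus follows from Lemma~\ref{l.free}.
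\end{proof}

\subsection{Attaching the lateral arcs}

Let $h\in H$, and put $v=\xi(h)$. Given $W\in\sP(\sigma)$, embed it in $D\times[\sigma]$ by $(x,t)\mapsto(xv,t)$. Since $\tau'>0$ on $W$, the components of the image are $v$-lateral, and the constant map $\psi\equiv h$ is a framing. This defines a map of presheaves
\[
\theta\colon H\times\sP\longrightarrow\sX~,
\]
which carries $H\times\sU$ into $\sV$.

\begin{lemma}\label{l.conn}
For each $\sigma$, the following square of spaces is a pushout:
\[
\xymatrix{
H\times\sU_c(\sigma)\ar[r]\ar[d]_-\theta&H\times\sP_c(\sigma)\ar[d]^-\theta\\
\sV_c(\sigma)\ar[r]&\sX_c(\sigma)~.
}
\]
\end{lemma}

\begin{proof}
Let $A\subset\sX_c(\sigma)$ consist of the lateral tangles. The open sets $A$ and $\sV_c(\sigma)$ cover $\sX_c(\sigma)$. So it suffices to show that the maps
\[
H\times\sP_c(\sigma)\longrightarrow A\qquad\text{and}\qquad H\times\sU_c(\sigma)\longrightarrow A\cap\sV_c(\sigma)
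\]
are equivalences. We treat the first. The argument never changes a height function, so it applies to the second as well.

Let $\overline A$ be the space of unframed lateral tangles, and let $\widehat A\subset S^{k-1}\times\overline A$ be the open set of pairs $(v,W)$ with $W$ $v$-lateral. Each fiber of $\widehat A\to\overline A$ is nonempty and closed under normalized convex combinations. By partitions of unity, $\widehat A\to\overline A$ is an equivalence. Next, shrink to zero the horizontal coordinates orthogonal to $v$. The tangle stays embedded, because $\langle x,v\rangle$ is strictly increasing along it. This deformation retracts $\widehat A$ onto $S^{k-1}\times\sP_c(\sigma)$. Hence the bottom map in the square
\[
\xymatrix{
H\times\sP_c(\sigma)\ar[r]^-\theta\ar[d]&A\ar[d]\\
S^{k-1}\times\sP_c(\sigma)\ar[r]&\overline A
}
\]
is an equivalence.

By Lemma~\ref{l.fr}, the induced map on vertical homotopy fibers over $(v,W)$ is equivalent to the inclusion $\xi^{-1}(v)\subset\xi^{-1}(O_\tau)$, where $\tau$ is any one tangent vector of the embedded tangle. This is an equivalence because $O_\tau$ is contractible.
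\end{proof}

For an $\cE_k$-algebra $Z$ in spaces, define the $\cE_1$-algebra
\[
Z^H:=\lim_{h\in H}\xi(h)^\ast Z~.
\]
Its underlying space is $\Map(H,Z)$, and little intervals act on the value at $h$ through $\iota_{\xi(h)}$. The functor $(-)^H$ is accessible and preserves limits, so it has a left adjoint $\sL$. Comparing universal properties gives
\begin{equation}\label{e.L}
\sL\FF_1(S)\simeq\FF_k(H\times S)~.
\end{equation}
We apply both functors objectwise to presheaves.

For each $h$, the map $\theta(h,-)$ is strictly equivariant along $\iota_{\xi(h)}$. Thus $\theta$ is a map of $\cE_1$-algebras $\sP\to\sX^H$, and it restricts to $\sU\to\sV^H$.

\begin{prop}\label{p.pushout}
The adjoint square
\[
\xymatrix{
\sL\sU\ar[r]\ar[d]&\sL\sP\ar[d]\\
\sV\ar[r]&\sX
}
\]
is a pushout of $\cE_k$-algebras in presheaves on $\cI$.
\end{prop}

\begin{proof}
This can be checked at each $\sigma$. There, by Lemma~\ref{l.free} and~\eqref{e.L}, the square is the result of applying the left adjoint $\FF_k$ to the pushout of Lemma~\ref{l.conn}.
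\end{proof}

\section{Cutting into simple tangles}

In this section we prove the following.

\begin{prop}\label{p.cut}
For every $\cE_k$-monoidal $(\infty,1)$-category $\cR$, restriction is an equivalence
\[
\Map_{\cE_k}(\sT,q^\ast\cR)\longrightarrow\Map_{\cE_k}(\sX,q^\ast\cR)~.
\]
\end{prop}

Call a map of presheaves on $\cI$ a \bit{local equivalence} if $\Map(-,q^\ast\cC)$ carries it to an equivalence for every $(\infty,1)$-category $\cC$. Local equivalences are closed under composition, colimits, and cobase change. We will show that $\sX^m\to\sT^m$ is a local equivalence for each $m\geq0$.

\subsection{One cut}

\begin{observation}\label{o.horn}
Let $y_\rho$ be the presheaf represented by $\rho\in\cI$, and let $b\in\rho$ be neither its least nor its greatest element. Let $\Lambda^b_\rho\subset y_\rho$ be supported on the subsets of $\rho$ other than $\rho$ and $\rho\smallsetminus\{b\}$. The left adjoint of $q^\ast$ carries $\Lambda^b_\rho\to y_\rho$ to an inner horn inclusion. So this map is a local equivalence.
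\end{observation}

Fix $m$. A height is \bit{regular} for a tuple of tangles if it is a regular value of each height function. A subpresheaf $Y\subset\sT^m$ is \bit{admissible} if each $Y(\sigma)$ is open and membership does not depend on the inner levels:
\[
Y(\sigma)=Y\bigl(\{\min\sigma,\max\sigma\}\bigr)\cap\sT^m(\sigma)~.
\]
For example, $\sX^m$ is admissible.

Let $Y$ be admissible and let $b\in\RR$. If $b$ is not interior to $[\sigma]$, set $Y^b(\sigma)=Y(\sigma)$. If it is, enlarge $Y(\sigma)$ to $Y^b(\sigma)$ by adding every $W$ for which $b$ is regular and the two halves of $W$, below and above $b$, belong to $Y$.

\begin{lemma}\label{l.onecut}
$Y^b$ is an admissible subpresheaf, and $Y\to Y^b$ is a local equivalence.
\end{lemma}

\begin{proof}
The added condition is open and does not involve the inner levels. Suppose $W$ satisfies it, and let $\rho\subset\sigma$. If $b$ is interior to $[\rho]$, the halves of $W_{|\rho}$ are restrictions of the halves of $W$. If not, $W_{|\rho}$ is itself a restriction of one half. Either way $W_{|\rho}\in Y^b(\rho)$, so $Y^b$ is an admissible subpresheaf.

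For $j\geq1$, let $Y_j(\sigma)$ be $Y^b(\sigma)$ if $\sigma\smallsetminus\{b\}$ has at most $j$ elements, and $Y(\sigma)$ otherwise. These subpresheaves filter $Y^b$, and $Y_1=Y$. It suffices to show that each $Y_{j-1}\to Y_j$ is a local equivalence.

Let $\sigma$ range over the $j$-element sets with $b\notin\sigma$ and $\min\sigma<b<\max\sigma$, and write $\sigma b=\sigma\cup\{b\}$. The presheaves $Y_{j-1}$ and $Y_j$ differ only at the sets $\sigma$ and $\sigma b$. Inside $\sT^m(\sigma)$ we have
\begin{equation}\label{e.cover}
Y^b(\sigma)=Y(\sigma)\cup Y^b(\sigma b)\qquad\text{and}\qquad Y(\sigma)\cap Y^b(\sigma b)=Y(\sigma b)~.
\end{equation}
Restriction of tangles gives a commutative square
\[
\xymatrix{
\displaystyle\coprod_\sigma\Bigl(\bigl(Y(\sigma b)\times y_{\sigma b}\bigr)\cup\bigl(Y^b(\sigma b)\times\Lambda^b_{\sigma b}\bigr)\Bigr)\ar[r]\ar[d]&Y_{j-1}\ar[d]\\
\displaystyle\coprod_\sigma Y^b(\sigma b)\times y_{\sigma b}\ar[r]&Y_j~.
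}
\]
The top map is defined because each set in the support of $\Lambda^b_{\sigma b}$ has fewer than $j$ elements other than $b$.

This square is a pushout. Indeed, the $\sigma$-summand of the left map is an identity except at $\sigma b$ and at $\sigma$, where it is the inclusion $Y(\sigma b)\subset Y^b(\sigma b)$. At $\sigma b$ the right map is this same inclusion. At $\sigma$ the assertion is the open cover~\eqref{e.cover}. Everywhere else both vertical maps are identities.

The left map is a coproduct of pushout-products of maps of spaces with the maps of Observation~\ref{o.horn}. So it is a local equivalence, and hence so is the right map.
\end{proof}

\subsection{Many cuts}

\begin{lemma}\label{l.thin}
Suppose the height function of $W\in\sT(\sigma)$ has finite fibers. Then there is a $\delta>0$ such that $W$ is simple over every closed subinterval of $[\sigma]$ that has regular endpoints and length less than $\delta$.
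\end{lemma}

\begin{proof}
Fix $t\in[\sigma]$, and let $w_1,\dots,w_r$ be the points of $W$ at height $t$. Their shadows are distinct, and at each of them $\tau''\neq0$ or $\tau'\neq0$. So they have neighborhoods in $W$ which are upright or lateral arcs, with shadows in pairwise disjoint balls. By compactness, these arcs contain all of $W$ over some neighborhood of $t$. As in Observation~\ref{o.simple}, $W$ is simple over any subinterval of this neighborhood with regular endpoints. Take $\delta$ to be a Lebesgue number of the resulting cover of $[\sigma]$.
\end{proof}

\begin{lemma}\label{l.powers}
The inclusion $\sX^m\to\sT^m$ is a local equivalence.
\end{lemma}

\begin{proof}
Choose a sequence $b_1,b_2,\dots$ in which every rational number occurs infinitely often. Put $Y^{(0)}=\sX^m$ and $Y^{(i)}=(Y^{(i-1)})^{b_i}$, and let $Y^{(\infty)}$ be the union. By Lemma~\ref{l.onecut}, $\sX^m\to Y^{(\infty)}$ is a local equivalence. We show that each open inclusion $Y^{(\infty)}(\sigma)\subset\sT^m(\sigma)$ is an equivalence. For a singleton $\sigma$ it is an equality, so assume that $\sigma$ has at least two elements.

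First, $Y^{(\infty)}(\sigma)$ contains every tuple $W$ whose height functions have finite fibers. The regular heights are open, and dense by Sard's theorem. So Lemma~\ref{l.thin} provides regular heights
\[
\min\sigma=c_0<c_1<\dots<c_r=\max\sigma~,
\]
with $c_1,\dots,c_{r-1}$ rational, such that $W$ is simple over each $[c_l,c_{l+1}]$. Let $0<l<r$, and suppose that the part of $W$ over $[c_0,c_l]$ lies in $Y^{(i)}$. Choose $i'>i$ with $b_{i'}=c_l$. Then the part over $[c_0,c_{l+1}]$ lies in $Y^{(i')}$. The claim follows by induction on $l$.

Second, consider a map of pairs $(\DD^d,\partial\DD^d)\to\bigl(\sT^m(\sigma),Y^{(\infty)}(\sigma)\bigr)$. Parametrize its tangles by embeddings of a fixed compact 1-manifold $M$. After a small homotopy, these depend smoothly on the point of $\DD^d$. Their heights then form a smooth function $f$ on the $(d+1)$-manifold $\DD^d\times M$, whose derivative along $M$ is nonzero near $\DD^d\times\partial M$.

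The vanishing of the first $d+2$ derivatives of $f$ along $M$ is a condition of codimension $d+2$. By Thom's jet transversality theorem~\cite[Chapter~3]{Hirsch}, an arbitrarily small perturbation of $f$, supported away from $\DD^d\times\partial M$, ensures that it holds nowhere. All the height functions then have discrete, hence finite, fibers.

Being an embedding, being transverse to the levels, being framed by the given $\psi$, and belonging to $Y^{(\infty)}$ are open conditions. So a small enough perturbation is a homotopy of maps of pairs. By the first step it ends in $Y^{(\infty)}(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cut}]
For an $\cE_k$-algebra $Z$ in presheaves on $\cI$, the bar resolution $Z\simeq|\FF_k^{\bullet+1}Z|$ gives a natural equivalence
\[
\Map_{\cE_k}(Z,q^\ast\cR)\simeq\lim_{[i]\in\bDelta}\Map(\FF_k^iZ,q^\ast\cR)~.
\]
Products of presheaves distribute over colimits. So each iterate $\FF_k^iZ$ is a colimit of powers of $Z$, naturally in the presheaf $Z$. By Lemma~\ref{l.powers}, each map $\FF_k^i\sX\to\FF_k^i\sT$ is a local equivalence.
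\end{proof}

\section{Proof of the Tangle Hypothesis}

We now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{t.pres}]
The simplicial $\cE_1$-algebra $\cR^H$ is a monoidal $(\infty,1)$-category, being a limit of such. Propositions~\ref{p.pushout} and~\ref{p.cut} give a pullback square
\[
\xymatrix{
\Map_{\cE_k}(\sT,q^\ast\cR)\ar[r]\ar[d]&\Map_{\cE_1}(\sP,q^\ast\cR^H)\ar[d]\\
\Map_{\cE_k}(\sV,q^\ast\cR)\ar[r]&\Map_{\cE_1}(\sU,q^\ast\cR^H)~.
}
\]
Since $\cR$ is complete, the constant presheaf $\obj(\cR)$ is the subpresheaf of $q^\ast\cR$ formed by the strings of isomorphisms. The same holds for $\cR^H$.

The space $\sV(\{s,t\})$ contains all product tangles. By Lemmas~\ref{l.free} and~\ref{l.upright}, each of its components contains one. So by (B1) and (B2), a map $q^\ast\Bord\simeq\sT\to q^\ast\cR$ is unital exactly when it carries $\sV$ into $\obj(\cR)$. Likewise, by Lemma~\ref{l.planar}, a map $q^\ast\sN\simeq\sP\to q^\ast\cR^H$ is unital exactly when it carries $\sU$ into $\obj(\cR^H)$. Restrict the square to these subspaces and apply Lemma~\ref{l.units} to the top row. The result is a pullback square
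\[
\xymatrix{
\Map_{\cE_k}(\Bord,\cR)\ar[r]\ar[d]&\Map_{\cE_1}(\sN,\cR^H)\ar[d]\\
\Map_{\cE_k}\bigl(\sV,\obj(\cR)\bigr)\ar[r]&\Map_{\cE_1}\bigl(\sU,\obj(\cR)^H\bigr)~.
}
\]
Its upper right term is $\lim_{h\in H}\Dual(\xi(h)^\ast\cR)$.

The poset $\cI$ is directed, hence weakly contractible, and all restriction maps of $\sV$ and $\sU$ are equivalences. So the bottom row can be computed at $\sigma=\{0\}$. By Lemmas~\ref{l.planar}, \ref{l.free} and~\ref{l.upright},
\[
\sV(\{0\})\simeq\FF_k(E_+\amalg E_-)\qquad\text{and}\qquad\sU(\{0\})\simeq\FF_1\{\uparrow,\downarrow\}~.
\]
The framing of $\theta(h,W)$ is constant at $h$. So on generators $\theta$ is the inclusion of $H\times\{\uparrow\}$ in $E_+$ and of $H\times\{\downarrow\}$ in $E_-$. This identifies the square with the one in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\cR$ be rigid. The spaces $\Dual(v^\ast\cR)$ form a local system on $S^{k-1}$. By Corollary~\ref{c.dual}, both maps
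\[
\obj(\cR)\xleftarrow{~\ev_\uparrow~}\Dual(v^\ast\cR)\xrightarrow{~\ev_\downarrow~}\obj(\cR)
\]
are equivalences. These two trivializations are clutching data for a local system $\cO$ on $S^k$, with fiber $\obj(\cR)$, that is trivialized over each of the contractible open sets $S^k\smallsetminus\{\mp e\}$.

The sets $E_+$ and $E_-$ are an open cover of $E$, and $H\subset E_+\cap E_-$ is an equivalence. Therefore Theorem~\ref{t.pres} identifies $\Map_{\cE_k}(\Bord,\cR)$ with the space of sections of $\xi^\ast\cO$ over $E$. Under this identification, $\ev_\ast$ is evaluation of a section at the constant path in $E_+$. Since $E$ is contractible, it is an equivalence.

It remains to show that the univalent-completion $\cB$ of $\Bord$ is rigid. Apply the square of Theorem~\ref{t.pres} to the canonical functor $\Bord\to\cB$, and fix $v\in S^{k-1}$. Every component of $E_\pm$ meets both $\xi^{-1}(v)$ and $\xi^{-1}(-v)$. So every framed point occurs in a dual pair in $v^\ast\cB$, and in the same position in a dual pair in the reverse monoidal category $(-v)^\ast\cB$. By Corollary~\ref{c.dual}, it has both a left and a right dual in $v^\ast\cB$.

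Since $\obj(\Bord)\simeq\FF_k(E_+\amalg E_-)$, every object of $v^\ast\cB$ is isomorphic to a tensor product of framed points, and so has both duals. Thus $\cB$ is rigid. Finally, $\Map_{\cE_k}(\cB,\cR)\simeq\Map_{\cE_k}(\Bord,\cR)\simeq\obj(\cR)$ for every rigid $\cR$, so $\cB$ is free on $\ast$.
\end{proof}

\begin{example}
For $n=2$ the map $\xi$ is equivalent to the universal cover of $S^1$. The spaces $E_+\amalg E_-$ and $H$ are then the vertices and edges of a line. Theorem~\ref{t.pres} says that a monoidal functor out of $\Bord_1^{\fr}(\RR^1)$ is a sequence of objects $(V_i)_{i\in\ZZ}$, each exhibited as a right dual of the one before.
\end{example}

\end{document}
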